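# The cohomology of $BPU(p^m)$ modulo nilpotents: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu [Gu] states three theorems about $H^*(BPU(p^m);\mathbb F_p)$ modulo its nilradical. We show that, as stated, all three are false for every $m\ge2$. They become true when the nilradical is replaced by the ideal that Gu's argument actually controls; for $m=1$ the two ideals coincide. We give a short, self-contained proof of the corrected theorems for all $m$, including the invariant theory they need. We also prove replacements that hold modulo the nilradical itself.

## 1. Statements

Let $p$ be an odd prime, $n=p^m$ with $m\geq 1$, and $H=H^*(BPU(n);\mathbb F_p)$. Let $\mathcal N$ be the nilradical of $H$. Let $\bar{\mathfrak b}\in H^3$ be the reduction of the class of the central extension $S^1\to U(n)\to PU(n)$, and put
$$\alpha_i=\beta \mathrm P^{p^{i-1}}\cdots \mathrm P^{p}\mathrm P^1(\bar{\mathfrak b})\qquad(i\ge1).$$
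Let $\gamma_i\in H^{2i}$ be the Chern classes of the conjugation representation on $n\times n$ matrices. Put $g_j=\gamma_{n^2-p^j}$ for $0\le j\le 2m$, so that $g_{2m}=1$.

Let $\mathcal T$ be the ideal of $H$ generated by reductions of integral torsion classes. Let $\mathcal J$ be the ideal generated by $\alpha_1,\dots,\alpha_{2m-1}$ in the *subalgebra* $\mathbb F_p[\alpha_1,\dots,\alpha_{2m-1},g_m,\dots,g_{2m-1}]$.

The statements involve three families of polynomials.

* Let $G$ be the alternating matrix with $G_{ab}=Y_{b-a}^{p^a}$ for $0\le a<b$. Write $\operatorname{Pf}(M)$ for its Pfaffian on an index set $M$. Put $D_i=\operatorname{Pf}(\{0,\dots,2m\}\setminus\{i\})$.
* The remainder of $X^{p^i}$ on division by $X^{p^{2m}}+\sum_{j<2m}Z_jX^{p^j}$ has only $p$-power exponents, by induction on $i$. Write it as $\sum_{j<2m}(-1)^{j+1}R_{ij}(Z)X^{p^j}$.
* The $P_{ij}$ are constructed in Lemma 7.

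For an ideal $I\subset H$, consider the following assertions, with congruences taken modulo $I$.

**(A)** $\gamma_i\in I$ if $i$ is odd, or if $i>n^2-n$ and $n^2-i\notin\{1,p,p^2,\dots\}$.

**(B1)** $\sum_{j=0}^{i-1}\alpha_{i-j}^{p^j}g_j\equiv\sum_{j=i+1}^{2m}\alpha_{j-i}^{p^i}g_j$ for $0\le i<m$.

**(B2)** $g_{m-i}\equiv\sum_{j=i}^m(-1)^{i+j}P_{ij}(\alpha)^{p^{m-j}}g_{m+j}$ for $1\le i\le m$.

**(B3)** $\alpha_i\equiv\sum_{j=1}^{2m-1}(-1)^{j+1}R_{ij}(g)\,\alpha_j$ for $i\ge2m$.

**(B4)** $D_i(\alpha)\equiv(-1)^ig_iD_{2m}(\alpha)$ for $0\le i\le 2m$.

**(C)** $\mathcal T+I=\mathcal J+I$.

### Previous work

Theorems 1, 2 and 3 of [Gu] assert (A), (B1)–(B4) and (C), respectively, for $I=\mathcal N$. We have reindexed (B2) and repaired two small slips: the index $i=n^2-1$ must be excluded in (A), and (B4) needs the sign $(-1)^i$.

Besides Quillen's detection theorem, Gu's proof quotes:

* Dickson's theorem;
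* the Carlisle–Kropholler description of symplectic invariants [B, §8.3];
* the classification of elementary abelian subgroups [Gr], [AGMV];
* for (C), a theorem on the cohomology of extraspecial groups [BC].

For $m=1$, the integral cohomology is described by Vistoli [V] and the mod $p$ cohomology by Fan [F2].

Let $T$ be the diagonal torus and let $E_m\cong(\mathbb Z/p)^{2m}$ be the standard subgroup of §2, which is Gu's $A_m$. Put
$$\mathcal K=\{u\in H:\ u|_T=0\ \text{ and }\ u|_{E_m}\text{ is nilpotent}\}.$$
Gu's argument works modulo $\mathcal K$ and then uses his Lemma 6.1, which amounts to $\mathcal K=\mathcal N$. That lemma rests on his Proposition 3.7, which says that $E_m$ is the only maximal nontoral elementary abelian $p$-subgroup up to conjugacy. For $m\ge2$ there are others [AGMV, Theorem 8.5]; see also [F1].

### Results

**Theorem 1.** *For every $m\ge1$, assertions (A), (B1)–(B4) and (C) hold for $I=\mathcal K$. If $m=1$, then $\mathcal K=\mathcal N$.*

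We do not prove the printed statements for $m\ge2$, because they are false.

**Theorem 2.** *For every $m\ge2$, each of (A), (B1), (B2), (B3) and (C) fails for $I=\mathcal N$.*

**Theorem 3.** *The following hold for every $m\ge1$.*

1. *$\gamma_i\in\mathcal N$ for odd $i$. For $0\le j<n$, the class $\gamma_{n^2-j}$ is nilpotent if and only if $j$ is even or $1<j<p$.*
2. *(B4) holds modulo $\mathcal N$. The class $D_{2m}(\alpha)$ is not nilpotent, and $D_{2m}(\alpha)\mathcal K\subset\mathcal N$. So all the assertions hold modulo $\mathcal N$ after multiplication by this class.*
3. *$\sqrt{\mathcal T}=\sqrt{(\alpha_1,\dots,\alpha_m)H}=\ker\big(H\to H^*(BT;\mathbb F_p)\big)$.*

What is new is the proof of Theorem 1 (§§2–4) and, to my knowledge, Theorems 2 and 3 (§5). The proof of Theorem 1 uses none of the four quoted results listed above. Extraspecial cohomology is replaced by restriction to a diagonal subgroup, a device used for $m=1$ in [F2]. The symplectic invariant theory is derived from one linear relation.

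Apart from textbook algebra and topology, we use only the following result. In Theorem 1 it is needed only for the last sentence.

**Quillen's theorem** [Q]. *Let $U$ be a compact Lie group. A class in $H^*(BU;\mathbb F_p)$ is nilpotent if its restriction to every elementary abelian $p$-subgroup $E$ is nilpotent. The algebra $H^*(BU;\mathbb F_p)$ is finitely generated, and each $H^*(BE;\mathbb F_p)$ is a finite module over it.*

## 2. Restriction to elementary abelian subgroups

Let $E\subset PU(n)$ be an elementary abelian $p$-subgroup with basis $(e_a)$. Let $(z_a)$ be the dual basis of $H^1(BE;\mathbb F_p)$ and put $\xi_a=\beta z_a$. Modulo nilpotents, $H^*(BE;\mathbb F_p)$ is the polynomial ring $S(E)=\mathbb F_p[\xi_a]$. Let $\rho_E:H\to S(E)$ be restriction.

Given a primitive $p$th root of unity $\zeta$, commutators of lifts to $U(n)$ define an alternating form $\Omega$ on $E$:
$$\tilde e\tilde e'=\zeta^{\Omega(e,e')}\tilde e'\tilde e.$$
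Extend $\Omega$ bilinearly to $E\otimes S(E)$ and put
$$w_i=\sum_a e_a\otimes\xi_a^{p^i},\qquad h_i=\Omega(w_0,w_i).$$
Then $\Omega(w_a,w_b)=h_{b-a}^{p^a}$ for $a<b$. Thus $G(h)$ is the Gram matrix of the $w_i$.

**Lemma 4.** *For a suitable $\zeta$, independent of $E$, we have $\rho_E(\alpha_i)=h_i$ for all $i\ge1$.*

*Proof.* Start with $\zeta=\exp(2\pi\sqrt{-1}/p)$ and choose lifts $\tilde e_a$ of order $p$. The section $z\mapsto\prod_a\tilde e_a^{\,z_a}$ has cocycle $\zeta^{\sum_{a>b}\Omega_{ab}z_az'_b}$, where $\Omega_{ab}=\Omega(e_a,e_b)$. Hence
$$\bar{\mathfrak b}|_E=\pm\beta\sum_{a>b}\Omega_{ab}z_az_b=\pm\sum_{a>b}\Omega_{ab}(\xi_az_b-z_a\xi_b),$$
with a sign depending only on conventions. The operation $\mathrm P^{p^{i-1}}\cdots \mathrm P^1$ replaces each $\xi$ by $\xi^{p^i}$, and then $\beta$ replaces each $z$ by $\xi$. The result is $\mp h_i$. Replace $\zeta$ by $\zeta^{-1}$ if necessary. ∎

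Let $\sigma=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and let $\tau$ be the cyclic shift on $\mathbb C^p$, so that $\sigma\tau=\zeta\tau\sigma$. For $0\le k\le m$, put $r=p^{m-k}$ and write $\mathbb C^n=(\mathbb C^p)^{\otimes k}\otimes\mathbb C^r$. Let $\sigma_i,\tau_i$ act on the $i$th factor. Define $E_k\subset PU(n)$ to consist of the classes of
$$\sigma_1^{x_1}\tau_1^{y_1}\cdots\sigma_k^{x_k}\tau_k^{y_k}\otimes\operatorname{diag}(\zeta^{t_1},\dots,\zeta^{t_r}),\qquad t_r=0 .$$
Thus $S(E_k)=\mathbb F_p[x_1,y_1,\dots,x_k,y_k,t_1,\dots,t_{r-1}]$. Write $\rho_k=\rho_{E_k}$. The group $E_0$ is the $p$-torsion of $T$, so $\rho_0$ is restriction to $H^*(BT;\mathbb F_p)=S(E_0)$.

The next lemma is the usual Stone–von Neumann argument.

**Lemma 5.** *If $\Omega$ has rank $2k$ on $E$, then $E$ is conjugate into $E_k$. Every element of $\Gamma=Sp(E_m,\Omega)$ is induced by conjugation in $PU(n)$.*

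*Proof.* Choose a basis of $E$ consisting of $k$ mutually orthogonal hyperbolic pairs and a basis of the radical. Lift it to unitary matrices of order $p$, and call the lifted pairs $(u_i,v_i)$.

The group generated by the $v_i$ permutes the joint eigenspaces of the $u_i$ simply transitively. This identifies $\mathbb C^n$ unitarily with $(\mathbb C^p)^{\otimes k}\otimes W$, where $W$ is the common fixed space of the $u_i$, in such a way that $u_i=\sigma_i$ and $v_i=\tau_i$. The remaining lifts commute with these and with each other. So they act through $W$ and can be diagonalized simultaneously.

For the second statement, apply this construction to an arbitrary symplectic basis of $E_m$. ∎

By the definition of $\mathcal K$, and by Lemma 5 with Quillen's theorem,
$$\mathcal K=\ker\rho_0\cap\ker\rho_m,\qquad \mathcal N=\bigcap_{k=0}^m\ker\rho_k. \tag{1}$$

Put $f_k(X)=\prod_x(X+x)$, where $x$ runs over the $\mathbb F_p$-span of $x_1,y_1,\dots,x_k,y_k$. This polynomial has only $p$-power exponents, because adjoining a vector $z$ to a span changes the product $f$ into $f^p-f(z)^{p-1}f$. In particular $f_k$ is additive.

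Let $\epsilon_{ab}$ be the matrix units on $\mathbb C^r$. The matrices $u\otimes\epsilon_{ab}$, with $u$ running over the $p^{2k}$ monomials in the $\sigma_i,\tau_i$, form an eigenbasis for conjugation by $E_k$. Their weights are $x+t_a-t_b$, with $x$ running over the same span. Writing $s_a=f_k(t_a)$, we obtain
$$\sum_j\rho_k(\gamma_{n^2-j})X^j=\prod_{a,b}f_k(X+t_a-t_b)=\Phi_r(f_k(X)), \tag{2}$$
where
$$\Phi_r(Z)=Z^r\prod_{1\le a<b\le r}\big(Z^2-(s_a-s_b)^2\big).$$

## 3. Symplectic invariants

The results of this section are due to Carlisle and Kropholler [B, §8.3], as are the use of Pfaffians and the plan of proving normality. We give complete proofs of what we need.

Put $S=S(E_m)$, graded by polynomial degree, and write $f_m=\sum_{j=0}^{2m}c_jX^{p^j}$. Then $c_{2m}=1$, $\deg c_j=p^{2m}-p^j$ and $\deg h_i=p^i+1$. All $c_j$ and $h_i$ are $\Gamma$-invariant. Each variable is a root of $f_m$, so
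$$\sum_{j=0}^{2m}c_jw_j=0. \tag{3}$$

Pairing (3) with $w_i$ gives
$$\sum_{j<i}h_{i-j}^{p^j}c_j=\sum_{j>i}h_{j-i}^{p^i}c_j\qquad(0\le i\le 2m). \tag{4}$$

Division by $f_m$ gives $w_i=\sum_{j<2m}(-1)^{j+1}R_{ij}(c)w_j$. By Cramer's rule, our $R_{ij}$ therefore agree with Gu's quotients of determinants. Pairing with $w_0$ gives
$$h_i=\sum_{j=1}^{2m-1}(-1)^{j+1}R_{ij}(c)h_j. \tag{5}$$

Put $\Delta_k=\operatorname{Pf}(\{0,\dots,2k-1\})$ and $\delta_k=\Delta_k(h)$. Thus $\Delta_0=1$ and $\Delta_m=D_{2m}$. The Pfaffian of the Gram matrix of $2m$ vectors is their determinant in a symplectic basis. In particular $\delta_m=\det(w_0,\dots,w_{2m-1})$, which is nonzero because its terms are distinct monomials. Cramer's rule applied to (3) gives
$$D_j(h)=(-1)^jc_j\delta_m. \tag{6}$$

Shifting all indices by one raises a Pfaffian of $G$ to the $p$th power. So $D_0=\Delta_m^p$ and $c_0=\delta_m^{p-1}$. Also, (6) shows that $S$ is algebraic over $\mathbb F_p(h_1,\dots,h_{2m})$. Hence $h_1,\dots,h_{2m}$ are algebraically independent.

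**Lemma 6.** *For $k<m$, the polynomials $\delta_k$ and $\delta_m$ are coprime in $S$.*

*Proof.* Since $\delta_m^{p-1}=c_0$ is the product of all nonzero linear forms, every prime factor of $\delta_m$ is linear. Setting $x_i=y_i=0$ for $i>k$ turns $\delta_k$ into the corresponding nonzero determinant in $2k$ variables, so $x_m\nmid\delta_k$. The group $\Gamma$ fixes $\delta_k$ and is transitive on nonzero linear forms, so none of them divides $\delta_k$. ∎

**Lemma 7.** *There are unique polynomials $P_{ij}\in\mathbb F_p[Y_1,\dots,Y_{2j-1}]$, for $1\le i\le j$, such that for every $m$,*
$$c_{m-i}=\sum_{j=i}^m(-1)^{i+j}P_{ij}(h)^{p^{m-j}}c_{m+j}\qquad(1\le i\le m). \tag{7}$$
*They have no constant term.*

*Proof.* Since $c_{2m}=1$, equation (7) determines $P_{im}$ from the $P_{ij}$ with $j<m$. This gives uniqueness. It also shows inductively that $P_{ij}(h)$ is homogeneous of degree $p^{2j}-p^{j-i}>0$.

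For existence, let $1\le k\le j$, put $M=\{j-k+1,\dots,j+k-1\}$, and define
$$U_{kj}=\operatorname{Pf}(\{0\}\cup M),\qquad V_{kj}=\operatorname{Pf}(M\cup\{2j\}).$$
These involve only $Y_1,\dots,Y_{2j-1}$, and $U_{kk}=\Delta_k$, $V_{kk}=\Delta_k^p$.

The Pfaffian of the Gram matrix of $(v,w_{m-k+1},\dots,w_{m+k-1})$ is linear in $v$, and it vanishes when $v$ is one of the other listed vectors. Applying this linear function to (3) gives
$$\sum_{j=k}^mU_{kj}(h)^{p^{m-j}}c_{m-j}=\sum_{j=k}^mV_{kj}(h)^{p^{m-j}}c_{m+j}\qquad(1\le k\le m).$$
The matrices $U=(U_{kj}^{p^{m-j}})$ and $V=(V_{kj}^{p^{m-j}})$ are upper triangular, and $U$ is invertible over $\mathbb F_p(Y)$. Their leading $j\times j$ blocks are the matrices for $j$ in place of $m$, with entries raised to the power $p^{m-j}$. So $U^{-1}V$ has entries $Q_{ij}^{p^{m-j}}$, where $Q_{ij}\in\mathbb F_p(Y_1,\dots,Y_{2j-1})$ is independent of $m$. Thus (7) holds with $P_{ij}=(-1)^{i+j}Q_{ij}$.

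It remains to show, by induction on $m$, that $Q_{im}$ is a polynomial. We have $Q_{mm}=\Delta_m^{p-1}$. Back substitution therefore shows that the denominator of $Q_{im}$ divides a power of $\Delta_1\cdots\Delta_{m-1}$. On the other hand, multiply (7) by $\delta_m$. By (6) and induction, $\delta_mQ_{im}(h)\in\mathbb F_p[h_1,\dots,h_{2m}]$, so the denominator also divides $\Delta_m$. By Lemma 6 it is constant. ∎

**Proposition 8.** *$S^\Gamma=\mathbb F_p[h_1,\dots,h_{2m-1},c_m,\dots,c_{2m-1}]$.*

*Proof.* Call the right side $\mathcal R$. By (7) and (5) it contains all $c_j$ and all $h_i$. In particular $S$ is finite over $\mathcal R$.

*The fraction field.* The field $\operatorname{Frac}S$ is the splitting field of the separable polynomial $f_m$ over $\operatorname{Frac}\mathcal R$. An element of the Galois group permutes the linear forms, so it is a linear substitution. It fixes $h_1=\sum\Omega_{ab}\xi_a\xi_b^p$, so it preserves $\Omega$. Hence the Galois group is $\Gamma$, and $S^\Gamma\subset\operatorname{Frac}\mathcal R$.

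*Freeness.* Let $\Lambda=\mathbb F_p[h_1,\dots,h_m,c_m,\dots,c_{2m-1}]$. For $1\le i<m$, every term of (4) except $h_{2m-i}^{p^i}$ has a generator of $\Lambda$ as a factor. By the graded Nakayama lemma, $\mathcal R$ is spanned over $\Lambda$ by $p\cdot p^2\cdots p^{m-1}=p^{m(m-1)/2}$ monomials in $h_{m+1},\dots,h_{2m-1}$.

So the $2m$ generators of $\Lambda$ form a homogeneous system of parameters for $S$. Therefore $\Lambda$ is a polynomial ring, and $[\operatorname{Frac}S:\operatorname{Frac}\Lambda]$ is the product of their degrees:
$$p^{m(m-1)/2}\cdot p^{m^2}\prod_{i=1}^m(p^{2i}-1)=p^{m(m-1)/2}\,|\Gamma|.$$
Thus $\mathcal R$ has rank $p^{m(m-1)/2}$ over $\Lambda$, and the spanning monomials are a basis.

*Two localizations.* We have
$$\mathcal R[\delta_m^{-1}]=\mathbb F_p[h_1,\dots,h_{2m}][\delta_m^{-1}],\qquad 
\mathcal R[\delta_{m-1}^{-1}]=\mathbb F_p[h_1,\dots,h_{2m-1},c_{2m-1}][\delta_{m-1}^{-1}].$$
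The first equality follows from (6). For the second, use $c_0=\delta_m^{p-1}$ and solve the equations (4) with $1\le i\le 2m-2$ for $c_1,\dots,c_{2m-2}$. The determinant of that system is $\delta_{m-1}^{2p}$. Both rings have transcendence degree $2m$, so they are localized polynomial rings and are integrally closed.

*Conclusion.* Any $u\in S^\Gamma$ is integral over $\mathcal R$, so it lies in both localizations. For large $N$, the ideal $\mathfrak a=\Lambda\cap(\delta_m^N,\delta_{m-1}^N)\mathcal R$ therefore satisfies $\mathfrak au\subset\mathcal R$. By finiteness and Lemma 6,
$$\dim\Lambda/\mathfrak a=\dim S/(\delta_m,\delta_{m-1})\le 2m-2,$$
so the elements of $\mathfrak a$ have no common prime factor. Write $u$ in the $\Lambda$-basis of $\mathcal R$, with coordinates in $\operatorname{Frac}\Lambda$. Their denominators divide every element of $\mathfrak a$, so they are constant. Hence $u\in\mathcal R$. ∎

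## 4. Proof of Theorem 1

By Lemma 4 and (2):

* under $\rho_0$, each $\alpha_i$ vanishes and $\sum_j\gamma_{n^2-j}X^j$ becomes $\Phi_n(X)$, an odd polynomial divisible by $X^n$;
* under $\rho_m$, each $\alpha_i$ becomes $h_i$ and $\sum_j\gamma_{n^2-j}X^j$ becomes $f_m(X)$, so $g_j$ becomes $c_j$.

Assertion (A) follows at once.

Under $\rho_m$, the relations (B1), (B2), (B3), (B4) become (4), (7), (5), (6). Under $\rho_0$ both sides of each relation vanish, because $\rho_0(g_j)=0$ for $j<m$ and the $P_{ij}$ and $D_i$ have no constant term.

For (C), note that $\mathcal J\subset\mathcal T\subset\ker\rho_0$, since the $\alpha_i$ are Bocksteins and $H^*(BT;\mathbb Z)$ is torsion-free. So it suffices to show that $\ker\rho_0\subset\mathcal J+\mathcal K$.

Let $u\in\ker\rho_0$. By Lemma 5, $\rho_m(u)$ is $\Gamma$-invariant. By Proposition 8, there are $v\in\mathcal J$ and a polynomial $\Psi$ such that
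$$\rho_m(u-v)=\Psi(c_m,\dots,c_{2m-1}).$$
Restrict this equation to $L=\langle\sigma_1,\dots,\sigma_m\rangle\subset E_0\cap E_m$. The left side vanishes.

On $L$, the polynomial $f_m$ is a $p^m$th power, so $c_j|_L=0$ for $j<m$. Its roots include the $m$ independent variables $x_1,\dots,x_m$. Hence its $m$ remaining nonleading coefficients $c_m|_L,\dots,c_{2m-1}|_L$ are algebraically independent. So $\Psi=0$ and $u-v\in\mathcal K$.

Finally, (1) gives $\mathcal K=\mathcal N$ when $m=1$. ∎

## 5. What happens modulo the nilradical

Here is a concrete counterexample. Take $p=3$, $m=2$ and $k=1$, and write $f_1=X^9+\lambda X^3+\mu X$. The right side of (2) is
$$f_1^3\,(f_1^2-s_1^2)(f_1^2-s_2^2)\big(f_1^2-(s_1-s_2)^2\big).$$
Its coefficient of $X^5$ is $\mu^5(s_1+s_2)^4\ne0$. So $\gamma_{76}\in H^*(BPU(9);\mathbb F_3)$ is not nilpotent, although $76>81-9$ and $81-76$ is not a power of $3$.

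In general, $s_1,\dots,s_{r-1}$ are algebraically independent over $\mathbb F_p[x_1,\dots,y_k]$, so we may grade polynomials in them by $s$-degree. Write $\Phi_r=\sum_l\varphi_lZ^l$. Then $\varphi_l$ is homogeneous of degree $r^2-l$ in the $s_a$. By (2),
$$\text{the part of }\rho_k(\gamma_{n^2-j})\text{ of $s$-degree }r^2-l\text{ is }\ \varphi_l\cdot[X^j]f_k^{\,l}, \tag{8}$$
where $[X^j]$ denotes the coefficient of $X^j$. The classes $\rho_k(\alpha_i)=h_i$ have $s$-degree $0$.

**Lemma 9.** *If $r\ge p$, then $\varphi_l\ne0$ for every odd $l$ with $r\le l\le pr$.*

*Proof.* Only differences of the $s_a$ occur, so we may treat $s_1,\dots,s_r$ as independent variables.

Suppose $r=p$. Up to sign, $\varphi_l$ is an elementary symmetric function of the $(s_a-s_b)^2$ with $a<b$. Its lexicographically largest possible monomial comes from choosing all pairs with first index less than some $a$, and some number $d$ of the pairs with first index $a$. The coefficient of this monomial is $\binom{p-a}{d}$, which is nonzero modulo $p$.

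In general, split the indices into $r/p$ blocks of size $p$. For $a$ in block $B$, replace $s_a$ by $s_a+z_B$, where the $z_B$ are new variables. The part of $\Phi_r$ of top degree in the $z_B$ is a nonzero polynomial in the $z_B$ times $\prod_B\Phi_p\big(Z;(s_a)_{a\in B}\big)$. Different choices of one coefficient from each factor have different multidegrees in the blocks, so they cannot cancel. Every odd $l\in[r,pr]$ is a sum of $r/p$ odd numbers in $[p,p^2]$. ∎

### Proof of Theorem 3

*Part 1.* Every polynomial (2) is odd in $X$. It is divisible by $X^p$ if $k<m$, and it has only $p$-power exponents if $k=m$. By (1), this proves all the nilpotence claims.

For $j=1$ we have $\rho_m(\gamma_{n^2-1})=c_0\ne0$. For odd $j$ with $p\le j<n$, choose $k$ so that $r\le j<pr$. Taking $l=j$ in (8) gives $\varphi_j\,f_k'(0)^j$, which is nonzero by Lemma 9.

*Part 2.* For $k<m$, the form $\Omega$ has rank less than $2m$ on $E_k$, so $\rho_k(D_i(\alpha))=0$ for all $i$. For $k=m$ we have (6), and $\rho_m(D_{2m}(\alpha))=\delta_m\ne0$. Now apply (1).

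*Part 3.* We use an isotropy argument familiar from the study of extraspecial groups [TY]. We have $(\alpha_1,\dots,\alpha_m)\subset\mathcal T\subset\ker\rho_0$, and $\ker\rho_0$ is prime. By the Nullstellensatz, it suffices to show that any homomorphism $\chi:H\to\overline{\mathbb F}_p$ killing $\alpha_1,\dots,\alpha_m$ also kills $\ker\rho_0$.

By (1), $\chi$ kills some $\ker\rho_k$. Since $S(E_k)$ is finite over $H$, the map $\chi$ is $\rho_k$ followed by evaluation at some $v_0\in E_k\otimes\overline{\mathbb F}_p$. By Lemma 4, the Frobenius twists $v_0,\dots,v_m$ are pairwise orthogonal.

Modulo the radical of $\Omega$, these $m+1$ vectors span an isotropic space of dimension at most $k\le m$. So one of them depends on its predecessors. Their span is then Frobenius-stable, hence defined over $\mathbb F_p$. Thus $v_0\in E'\otimes\overline{\mathbb F}_p$ for an isotropic subgroup $E'\subset E_k$. By Lemma 5, $E'$ is conjugate into $E_0$, so $\chi$ kills $\ker\rho_0$. ∎

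### Proof of Theorem 2

Assertion (A) fails by Theorem 3(1) with $j=p+2$.

For the other assertions take $k=1$, so that $r=p^{m-1}\ge3$. Write $f_1=X^{p^2}+\lambda X^p+\mu X$. The coefficients $\lambda,\mu$ are algebraically independent, because $x_1,y_1$ are algebraic over them.

*Failure of (C).* Let $u=\alpha_1\gamma_{2p^2}\in\mathcal T$. By (8), the part of $\rho_1(u)$ of $s$-degree $2$ is
$$-h_1\sum_{a<b}(s_a-s_b)^2.$$
This is nonzero, since its coefficient of $s_1s_2$ is $2h_1$.

The class $u$ has cohomological degree $2(2p^2+p+1)$. This is less than $2(p^4-p^3)$, and hence less than the degree of every $g_j$ with $j<2m$. So every element of $\mathcal J$ in this degree is a polynomial in the $\alpha_i$, and its image under $\rho_1$ has $s$-degree $0$. Therefore $u\notin\mathcal J+\mathcal N$.

*Failure of (B1)–(B3).* A sum of $p$ powers of $p$ is a power of $p$ only if they are all equal. So the terms of $f_1^{2p-1}=f_1^p\cdot f_1^{p-1}$ with $p$-power exponent are
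$$\mu^p\lambda^{p-1}X^{p^2}+\lambda^pX^{p^3}.$$
Put $e=p^{m-2}$, $l=(2p-1)e$ and $\theta=\varphi_l\lambda^{(p-1)e}$. By Lemma 9, $\theta\neq0$. By (8), the part of $\rho_1(g_j)$ of $s$-degree $r^2-l$ is
$$\theta\mu^{pe}\ \text{ for } j=m,\qquad \theta\lambda^e\ \text{ for } j=m+1,\qquad 0\ \text{ otherwise}.$$

Take this part of (B2) with $i=1$. Since $P_{11}=Y_1^{p-1}$, it reads $0=h_1^{(p-1)p^{m-1}}\theta\lambda^e$, which is false.

Relation (B1) with $i=0$ is the same as (B3) with $i=2m$. Taking the same part of it gives
$$h_m\mu^{pe}+h_{m+1}\lambda^e=0. \tag{9}$$
Since $f_1(x_1)=f_1(y_1)=0$, we have $h_{j+2}=-\lambda^{p^j}h_{j+1}-\mu^{p^j}h_j$, with $h_0=0$. So for $j\ge1$, the quotient $h_j/h_1$ is a polynomial in $\lambda,\mu$ whose value at $\mu=0$ is, up to sign, a power of $\lambda$. Dividing (9) by $h_1$ and setting $\mu=0$ gives a contradiction. ∎
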